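\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rt}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\height}{\operatorname{height}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Associated primes and the diagonal]{Associated primes of local cohomology modules by reduction to the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
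Let $I$ be an ideal of a $d$-dimensional excellent regular ring $R$ that contains a field of characteristic zero. Puthenpurakal proved that $H^{d-1}_I(R)$ has finitely many associated primes. We give a short proof from textbook facts. It uses no $D$-modules, no localization at infinitely many primes, and neither the Hartshorne--Lichtenbaum theorem nor the second vanishing theorem. The proof works over any field, and shows for every $n$ that $H^n_I(R)$ has only finitely many associated primes of height at most $n+1$.
\end{abstract}

\maketitle

\section{introduction}

All rings in this note are commutative and Noetherian. For an ideal $I$ of a ring $R$, we write $H^i_I(R)$ for the $i$th local cohomology module of $R$ with support in $I$.

Our subject is a case of a conjecture that goes back to Lyubeznik \cite[Remark 3.7]{L1}.

\begin{s}\label{conj}
\textbf{Conjecture:} For a regular ring $R$, the set $\Ass_R H^i_I(R)$ is finite for all $I$ and all $i$.
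\end{s}

Huneke and Sharp \cite{HS} proved this in prime characteristic. Lyubeznik proved it for local rings and affine algebras over a field of characteristic zero \cite{L1}, and for unramified local rings of mixed characteristic \cite{L2}. Smooth $\mathbb{Z}$-algebras are treated in \cite{BB}. Ma \cite{Ma} has recently found counterexamples among ramified regular local rings.

We give a new proof of the following theorem of Puthenpurakal \cite[Theorem 1.3]{P}.

\begin{theorem}\label{main-T}
Suppose that $R$ is an excellent regular $\mathbb{Q}$-algebra and that $\dim R=d$ is finite. Then $H^{d-1}_I(R)$ has finitely many associated primes for every ideal $I$ of $R$.
\end{theorem}

The proof in \cite{P} enlarges $R$ so that it contains an uncountable field, localizes repeatedly at countable sets of primes, and ends with a multiplicity computation showing that a certain holonomic $D$-module is simple. Murayama's preprint \cite{Mu} addresses all cohomological degrees for these rings, using perverse sheaves, the Riemann--Hilbert correspondence and N\'eron--Popescu desingularization. One can also argue from the second vanishing theorem (\cite{O}, \cite{PS}, \cite{HL}; see \cite{Sc} for its history and the ramified case). It implies that $H^{d-1}_I(R)_\m=0$ whenever $\height\m=d$ and $\depth R_\m/IR_\m\geq 2$; see the introduction of \cite{DT}. That route places the difficulty inside the quoted theorem.

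We use none of these tools, and we obtain a more general statement. Theorem \ref{main-T} is its case $n=d-1$.

\begin{theorem}\label{main}
Let $R$ be an excellent regular ring containing a field, $I$ an ideal of $R$, and $n\geq 0$. Then only finitely many associated primes of $H^n_I(R)$ have height at most $n+1$.
\end{theorem}

The idea is as follows. By Noetherian induction, the natural map $H^n_J(R)\rt H^n_I(R)$ is onto for some ideal $J\supseteq I$ of height at least $n$. So we only have to look along the finitely many components of $V(J)$ of codimension $n$. Along a component that is also a component of $V(I)$, the module $H^n_I(R)$ is generically the top local cohomology of a regular sequence. Along any other component we show that the surjection is generically \emph{zero}: after a faithfully flat base change, it factors through $H^n_\Delta$ for an ideal $\Delta$ with only $n-1$ generators. The local statement is this.

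\begin{proposition}\label{key}
Let $k$ be a field and $n\geq 1$. Put $A=k[[x_1,\ldots,x_n,t]]$ and $\p=(x_1,\ldots,x_n)$. Let $\q$ be an ideal of $A$ such that
\begin{enumerate}[\rm (a)]
\item $\sqrt{\q+(x_1)}=\p$, and
\item $x_1,t$ is a regular sequence on $A/\q$.
\end{enumerate}
Then the natural map $H^n_\p(A)\rt H^n_\q(A)$ is zero.
\end{proposition}

The statement of Proposition \ref{key} is not new, since the second vanishing theorem gives $H^n_\q(A)=0$. The point is that this weak form has a direct proof of a few lines, and that it suffices.

Theorem \ref{main} also contains \cite[Corollary 1.7]{P}, with no further argument.

\begin{corollary}
Let $R$ be an excellent regular ring of finite dimension containing a field, and $I$ an ideal of $R$. Only finitely many primes $P$ satisfy $P\in\Ass_R H^{\height P-1}_I(R)$.
\end{corollary}

Several ingredients come from earlier work. From \cite{P} we keep the study of the natural maps between local cohomology modules, the enlargement of an ideal by one element at a time, and completion at a regular point of a component. The existence of $J$ is a result of Lewis \cite[\S 4.1]{Le}, extending one of Hellus \cite[Theorem 3]{He}; we include a proof. The ideal $\Delta$ comes from the classical reduction to the diagonal \cite[Chapter V]{Se}, which Faltings \cite{F} and Huneke and Lyubeznik \cite{HL} applied to the vanishing of local cohomology.

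Section two lists the standard facts we use and constructs $J$. Section three builds the flat extension and proves Proposition \ref{key}. Section four deduces Theorems \ref{main} and \ref{main-T}.

\section{Generalities}

In this section $R$ is any Noetherian ring.

\begin{s}\label{maps}
The functor $\Gamma_I$ depends only on $\sqrt I$. If $I\subseteq\sqrt J$, then the inclusion $\Gamma_J\subseteq\Gamma_I$ induces the \emph{natural map}
\[
\theta^n_{J,I}\colon H^n_J(R)\rt H^n_I(R).
\]
If $I\subseteq\sqrt L$ and $L\subseteq\sqrt J$, then $\theta^n_{J,I}=\theta^n_{L,I}\circ\theta^n_{J,L}$.
\end{s}

\begin{s}\label{facts}
We need four standard facts about local cohomology.
\begin{enumerate}[\rm (1)]
\item If $I$ has the same radical as an ideal with fewer than $n$ generators, then $H^n_I(R)=0$ \cite[3.3.1]{BS}.
\item If $I$ contains an $R$-regular sequence of length $n$, then $H^{n-1}_I(R)=0$ \cite[6.2.7]{BS}.
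\item For $f\in R$, the sequence $H^n_{J+(f)}(R)\rt H^n_J(R)\rt H^n_J(R)_f$ is exact, where the first map is the natural one \cite[8.1.2]{BS}.
\item If $R\rt T$ is flat, then $H^n_I(R)\otimes_R T\cong H^n_{IT}(T)$ \cite[4.3.2]{BS}, and $\theta^n_{J,I}\otimes_R T$ corresponds to $\theta^n_{JT,IT}$.
\end{enumerate}
For the last assertion, write $H^n_I(R)=\varinjlim_j\Ext^n_R(R/I^j,R)$ and choose $c$ with $I^c\subseteq J$. Then $\theta^n_{J,I}$ is induced by the surjections $R/I^{cj}\rt R/J^j$, and $\Ext$ of finitely generated modules commutes with flat base change.
\end{s}

\begin{lemma}[Hellus, Lewis]\label{enlarge}
Let $I$ be an ideal of $R$ and $n\geq0$. There is an ideal $J\supseteq I$, possibly $J=R$, such that $\theta^n_{J,I}$ is surjective and every prime containing $J$ has height at least $n$.
\end{lemma}

\begin{proof}
Take $J$ maximal among the ideals containing $I$ for which $\theta^n_{J,I}$ is surjective; $I$ is one such ideal. Suppose that $J$ has a minimal prime $P$ of height $h<n$. Choose $y_1,\ldots,y_h$ so that $P$ is minimal over $(y_1,\ldots,y_h)$. Choose $f\notin P$ lying in all the other minimal primes of $J$ and of $(y_1,\ldots,y_h)$.

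The ideals $JR_f$ and $(y_1,\ldots,y_h)R_f$ both have radical $PR_f$, so $H^n_J(R)_f=0$ by \ref{facts}(1) and (4). By \ref{facts}(3) the map $\theta^n_{J+(f),J}$ is surjective, and hence so is $\theta^n_{J+(f),I}$. As $f\notin J$, this contradicts the maximality of $J$.
\end{proof}

\section{The flat extension $A\rt (A/\q)[[X_2,\ldots,X_n]]$}

We keep the notation of Proposition \ref{key}. Put $S=A/\q$, and write $\ov a$ for the image in $S$ of $a\in A$.

\begin{proof}[Proof of Proposition \ref{key}]
Let $\Lambda=k[[x_1,t]]$. By (a), $S/(x_1,t)S$ is finite dimensional over $k$, so $S$ is a finite $\Lambda$-module \cite[Theorem 8.4]{Mat}. By (b) this module has depth two, so it is free by the Auslander--Buchsbaum formula \cite[Theorem 19.1]{Mat}. Define
\[
\varphi\colon A=\Lambda[[x_2,\ldots,x_n]]\longrightarrow T=S[[X_2,\ldots,X_n]]
\]
by applying $\Lambda\rt S$ to coefficients and sending $x_i$ to $X_i$ for $i\geq 2$. A $\Lambda$-basis of $S$ is an $A$-basis of $T$, so $\varphi$ is faithfully flat. Put
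\[
\Delta=(X_2-\ov{x}_2,\ \ldots,\ X_n-\ov{x}_n)\subseteq T.
\]

\textit{Claim:} $\q T\subseteq\Delta\subseteq\sqrt{\p T}$.

The $\ov x_i$ lie in the maximal ideal of the complete local ring $S$. So the substitution $X_i\mapsto\ov x_i$ defines a map $T\rt S$, and its kernel is $\Delta$. The composite of this map with $\varphi$ is the quotient map $A\rt S$, which kills $\q$. This gives the first inclusion. For the second, note that $\p T=(\ov x_1,X_2,\ldots,X_n)$, and that by (a) each $\ov x_i$ has a power in $\ov x_1S$.

By the Claim and \ref{facts}(4), the map $\theta^n_{\p,\q}\otimes_A T$ factors as
\[
H^n_{\p T}(T)\longrightarrow H^n_\Delta(T)\longrightarrow H^n_{\q T}(T).
\]
The middle module is zero because $\Delta$ has $n-1$ generators. Since $T$ is faithfully flat over $A$, we conclude that $\theta^n_{\p,\q}=0$.
\end{proof}

\begin{remark}
We have $T=S\otimes_\Lambda A$, and $V(\Delta)$ is the graph of the inclusion of $\Spec S$ in $\Spec A$. Thus the surface $V(\q)$ need not be a complete intersection, but its preimage in $\Spec T$ contains a copy of it that is one. By (a), this copy contains the whole preimage of the curve $V(\p)$.
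\end{remark}

\section{Proof of Theorems \ref{main} and \ref{main-T}}

It remains to check that, along each relevant component, almost every point either is a complete intersection point or satisfies the hypotheses of Proposition \ref{key}.

\begin{proof}[Proof of Theorem \ref{main}]
Put $M=H^n_I(R)$ and take $J$ as in Lemma \ref{enlarge}. As $M$ is a quotient of $H^n_J(R)$, every associated prime of $M$ contains $J$. So an associated prime of height at most $n+1$ is either minimal over $J$, or has height $n+1$ and contains a minimal prime of $J$ of height $n$. Now $J$ has finitely many minimal primes. We may therefore fix one of them, say $P$, of height $n$, and prove that only finitely many members of
\[
Y=\{\m\in\Spec R\mid \m\supseteq P,\ \height\m=n+1\}
\]
are associated to $M$. Below, ``almost all $\m$'' means all but finitely many $\m\in Y$.

We shall use the following observation several times:
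\begin{equation}\tag{$*$}
\text{if an ideal $L$ is not contained in $P$, then $L\not\subseteq\m$ for almost all $\m$.}
\end{equation}
Indeed, a member of $Y$ that contains $L$ is a minimal prime of $P+L$.

Since $R_P$ is regular of dimension $n$, there are $x_1,\ldots,x_n\in P$ that generate $PR_P$. For almost all $\m$ we have:
\begin{enumerate}[\rm (i)]
\item $PR_\m=(x_1,\ldots,x_n)R_\m$;
\item $\sqrt{JR_\m}=PR_\m$;
\item $R_\m/PR_\m$ is regular, and hence a discrete valuation ring.
\end{enumerate}
For (i), apply $(*)$ to the annihilator of $P/(x_1,\ldots,x_n)$. For (ii), apply it to the other minimal primes of $J$. For (iii), apply it to an ideal defining the non-regular locus of $R/P$; this locus is closed because $R$ is excellent, and it omits the generic point.

Given such an $\m$, choose $t\in\m$ generating the maximal ideal of $R_\m/PR_\m$. Then $x_1,\ldots,x_n,t$ is a regular system of parameters of $R_\m$. There are two cases.

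\medskip
\textit{Case 1: $P$ is a minimal prime of $I$.}

Applying $(*)$ to the other minimal primes of $I$, we get $\sqrt{IR_\m}=PR_\m$ for almost all $\m$. Then $M_\m=H^n_{(x_1,\ldots,x_n)}(R_\m)$, and we have the exact sequence
\[
H^{n-1}_{(x_1,\ldots,x_n)}(R_\m/tR_\m)\longrightarrow M_\m\xrightarrow{\ t\ }M_\m .
\]
The first term is zero by \ref{facts}(2). So $t\in\m$ is a non-zerodivisor on $M_\m$, and $\m\notin\Ass_R M$.

\medskip
\textit{Case 2: $P$ is not a minimal prime of $I$.}

Choose $Q$ maximal among the primes with $I\subseteq Q\subsetneq P$. Since $QR_P\neq PR_P$, some $x_i$ lies outside $Q$, and we may assume that $x_1\notin Q$. By the maximality of $Q$, the only prime that contains $Q+(x_1)$ and is contained in $P$ is $P$ itself. Applying $(*)$ to the other associated primes of $R/(Q+(x_1))$, we see that for almost all $\m$:
\begin{enumerate}[\rm (i)]
\setcounter{enumi}{3}
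\item $(Q+(x_1))R_\m$ is $PR_\m$-primary.
\end{enumerate}

Fix $\m$ satisfying (i)--(iv). The element $x_1$ is non-zero in the domain $R_\m/QR_\m$, and $t\notin PR_\m$. So by (iv), $x_1,t$ is a regular sequence on $R_\m/QR_\m$.

Let $A$ be the completion of $R_\m$. As $R$ contains a field, Cohen's structure theorem \cite[Theorems 28.3 and 29.7]{Mat} gives $A=k[[x_1,\ldots,x_n,t]]$ for a coefficient field $k$. Put $\p=PA=(x_1,\ldots,x_n)A$ and $\q=QA$. Hypothesis (a) of Proposition \ref{key} holds by (iv), and hypothesis (b) holds because $A$ is flat over $R_\m$. Hence $\theta^n_{\p,\q}=0$.

By (ii) we have $\sqrt{JA}=\p$. So the surjection $\theta^n_{J,I}\otimes_R A$ is the composite
\[
H^n_\p(A)\xrightarrow{\ 0\ }H^n_\q(A)\longrightarrow H^n_{IA}(A)=M\otimes_R A .
\]
Thus $M\otimes_R A=0$. Since $A$ is faithfully flat over $R_\m$, we get $M_\m=0$, and again $\m\notin\Ass_R M$.

\medskip
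In both cases, almost all $\m$ lie outside $\Ass_R M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-T}]
If $d=0$, the module is zero. Otherwise apply Theorem \ref{main} with $n=d-1$; every prime of $R$ has height at most $d=n+1$.
\end{proof}

\begin{remark}
Excellence was used only to obtain (iii). It is therefore enough to assume that, for each prime $P$, the regular locus of $R/P$ contains a non-empty open set. The field contained in $R$ was used only in Cohen's theorem.
\end{remark}

\end{document}
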